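# All limit laws for the number of empty boxes in the Bernoulli sieve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_n$ be the number of empty boxes within the occupancy range of the Bernoulli sieve. Assuming nothing about the stick-breaking factor, we classify the nondegenerate limit laws of $(L_n-b_n)/a_n$. When $a_n\to\infty$ they are exactly the exponential law, a known two-parameter family of Mittag-Leffler type, the beta$(1,\cdot)$ laws, and all self-decomposable laws without positive jumps. For each of these except the exponential law we find the domain of attraction. This disproves a conjecture of Iksanov and settles the boundary cases left open by Iksanov, Marynych and Vatutin.

## 1. Introduction

Let $W_1,W_2,\dots$ be independent copies of $W\in(0,1)$. Given these, throw $n$ balls independently, hitting box $k$ with probability $W_1\cdots W_{k-1}(1-W_k)$. This is Gnedin's Bernoulli sieve [G]. Let $L_n$ be the number of empty boxes before the last occupied one. We ask when, for some $a_n>0$ and $b_n$,
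$$(L_n-b_n)/a_n\Rightarrow Z\quad\text{with $Z$ nondegenerate.}\tag{1}$$

Put $\xi=-\log W$, $\eta=-\log(1-W)$, $\mu=E\xi$, $\nu=E\eta$, and
$$f(x)=P(\xi>x),\quad g(x)=P(\eta>x),\quad F(t)=\int_0^tf,\quad G(t)=\int_0^tg,\quad r=G/F.$$
When $\nu=\infty$, put $\Theta=F\circ G^{-1}$. We write $RV_\theta$ for regular variation of index $\theta$ at infinity [BGT], and $\Upsilon$ for a uniform variable on $(0,1)$. Two laws have the same *type* if they differ by an increasing affine map.

### Previous results

The following sufficient conditions for (1) are known.

* If $\mu+\nu<\infty$ and $\xi$ is nonlattice, Gnedin, Iksanov, Negadajlov and Rösler [GINR] proved $L_n\Rightarrow L$, where
$$P(L\ge i)=\frac1\mu\sum_{j\ge1}\frac{EW^j}{j}P(L_j=i-1),\qquad i\ge1.\tag{2}$$
* If $\mu=\infty$ and $g/f\to c\in(0,\infty)$, then $L_n$ has a geometric limit [I2].
* If $f\in RV_{-\alpha}$, $g\in RV_{-\beta}$, $0<\alpha<1$, $0\le\beta\le\alpha$ and $g/f\to\infty$, then $(f/g)(\log n)\,L_n\Rightarrow Z_{\alpha,\beta}$ [I1]. The limit is continuous, is exponential when $\alpha=\beta$, and has moments
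$$EZ_{\alpha,\beta}^k=k!\prod_{j=1}^k\frac{\Gamma(1-\alpha+j(\alpha-\beta))}{\Gamma(1-\alpha)\Gamma(1+j(\alpha-\beta))}.\tag{3}$$
* If $\mu<\infty=\nu$ and $\xi$ is attracted to a stable law of index in $(1,2]$, further conditions on $g$ give a normal or stable limit [I2].

Iksanov [I2, Remark 1.5] conjectured that for $\mu<\infty$ the last set of conditions, together with two boundary cases, is also necessary. Iksanov, Marynych and Vatutin [IMV] proved finite-dimensional versions of the last three results under regular variation. In the boundary cases they left even one-dimensional convergence open. In [IMM] this is called the major obstacle to describing all modes of convergence of $L_n$.

### New results

A law is *self-decomposable* if for every $c\in(0,1)$ one has $Z\overset d=cZ+Z_c$ for some $Z_c$ independent of $Z$. Such laws are infinitely divisible.

**Theorem A.** *Let $W$ be arbitrary and suppose that (1) holds. Then $a_n$ has a limit in $(0,\infty]$.*

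*If the limit is finite, $L_n$ itself converges in law. Either $\mu+\nu<\infty$ and the limit is given by (2), or $\mu=\infty$ and the limit is geometric.*

*If $a_n\to\infty$, then $Z$ has one of the following types:*

* **(E)** *exponential;*
* **(M)** *$Z_{\alpha,\beta}$ with $0\le\beta<\alpha<1$;*
* **(B)** *$1-\Upsilon^p$ with $p>0$, that is, beta$(1,1/p)$;*
* **(L)** *self-decomposable, with Lévy measure vanishing on $(0,\infty)$.*

*Every nondegenerate law in these four classes occurs. All those in (L) occur with $\mu<\infty$ and $\xi$ nonlattice.*

Thus the set of limit laws is infinite-dimensional even when $\mu<\infty$ and $a_n\to\infty$. It contains, for instance, the reflected gamma and lognormal laws.

Let $S$ be a compound Poisson process of rate $1$ with jumps distributed as $\xi$, and let $\mathcal N$ be an independent standard normal variable. Define the infinitely divisible variable
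$$I(t)=\sqrt{r(t)}\,\mathcal N-\frac1{F(t)}\int_0^{t/F(t)}g(sF(t))\,dS_s.\tag{4}$$

**Theorem B.**

(a) *Let $\mu=\infty$. Then $L_n$ has a nondegenerate limit law iff $EL_n\to c\in(0,\infty)$. The limit is then geometric with mean $c$.*

(b) *Let $0\le\beta<\alpha<1$. Relation (1) holds with $Z=Z_{\alpha,\beta}$ iff $f\in RV_{-\alpha}$ and $g\in RV_{-\beta}$.*

(c) *Relation (1) holds with $Z=1-\Upsilon^p$ iff $\nu=\infty$, $F\in RV_0$ and $\Theta\in RV_{1/(1+p)}$. Then $L_n/r(\log n)\Rightarrow(1+1/p)(1-\Upsilon^p)$.*

(d) *Let $Z$ be in class (L). Relation (1) holds iff $\nu=\infty$, $\Theta\in RV_0$, and there is $a(t)\to\infty$ such that*
$$\Theta\big(a(t)F(t)\big)\sim F(t)\tag{5}$$
*and $I(t)/a(t)$, suitably centred, converges to $Z$. One can then take $a_n=a(\log n)$.*

If $\mu<\infty$, both conditions on $\Theta$ in (d) are automatic. One may then replace $F(t)$ by $\mu$ in (4), since this multiplies the variance, the jump rates and the jump sizes by factors tending to $1$.

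**Corollary C (the boundary cases).** *Suppose that $\operatorname{Var}\xi=\infty$ and $(\mu k-\xi_1-\dots-\xi_k)/c(k)\Rightarrow\mathcal S$, where $\mathcal S$ is stable of index $\alpha\in(1,2]$ and $c\in RV_{1/\alpha}$. Suppose that $g(t)c(t)^2/t\to D\in(0,\infty)$. Then, for suitable $b_n$ and with independent summands,*
$$\frac{L_n-b_n}{c(\log n)g(\log n)}\Rightarrow\frac{\mathcal N}{\sqrt{(2-2/\alpha)\mu D}}+\frac{\mathcal S}{\mu^{1+1/\alpha}(\alpha-1)^{1/\alpha}}.$$

Iksanov's conditions therefore produce only sums of normal and stable laws, and Theorem A disproves his conjecture. We do not describe the domain of attraction of the exponential law, nor decide for which lattice laws of $\xi$ the limit (2) exists.

**Method.** We reduce $L_n$ to an additive functional of $S$ and study it at times when $r$ is comparable to its running maximum. If macroscopic jumps persist at such times, a functional equation forces (E) or regular variation (§5). Otherwise a law of large numbers gives (E), (B) or concentration (§6). In the concentrated case a change of measure computes the moment generating function up to a factor $1+o(1)$ (§7).

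The moment identities go back to Darling and Kac [DK]. The mixed Poisson representation is from [I1]. Lemma 3(b) is a local form of Erickson's undershoot theorem [E]. The passage from monotonicity to concavity in Lemma 6 follows an idea of Aczél, Maksa, Ng and Páles [AMNP].

## 2. Reduction to an additive functional

For $t\ge0$ let $X_s=t-S_s$, killed at the first time $\zeta$ at which it is negative. Let $\gamma=X_{\zeta-}$ be its last position. With $N$ an independent unit Poisson process, put
$$A(t)=\int_0^\zeta g(X_s)\,ds,\qquad Y(t)=N(A(t)),\qquad \rho(t)=\frac{tf(t)}{F(t)},\qquad R(t)=\sup_{0<x\le t}r(x).$$
The killing rate is $f(X_s)$, so $\int_0^\zeta f(X_s)ds$ is standard exponential.

Let $U$ be the potential measure of $S$, which is the renewal measure of $\xi$, and write $U(y)=U[0,y]$. From $f*U=1$ we get $(F*U)(t)=t$, and hence
$$y/F(y)\le U(y)\le2y/F(y).\tag{6}$$
The time that $X$ spends in an interval of length $y$ has mean at most $U(y)$ and second moment at most $2U(y)^2$. By compensation,
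$$P(\text{a jump larger than $z$ starts in a given interval of length $y$})\le U(y)f(z).\tag{7}$$
The same bound holds with "ends" in place of "starts".

For nondecreasing $\phi\in C^1$ with $\phi(0)=0$, the Markov property gives $E\phi(A(\cdot))=U*\big(g\,E\phi'(A(\cdot))\big)$. Convolving with $f$ yields
$$\int_0^tf(t-x)E\phi(A(x))\,dx=\int_0^tg(x)E\phi'(A(x))\,dx.\tag{8}$$

**Lemma 1.** *The law of $L_n$ is mixed Poisson. There are couplings under which $L_n-Y(t)$ is tight, uniformly over $|t-\log n|\le1$.*

*Proof.* Represent the balls by independent standard exponential points $E_1,\dots,E_n$, and the boxes by the intervals jumped over by $S$. Let $n(y)=\#\{i:E_i>y\}$. Put $e_j=EW^j$ for $j\ge1$, and $e_0=0$.

The process $n(S_s)$ is a Markov chain, and $L_n$ counts its transitions from a state $j\ge1$ to itself. These occur at rate $e_j$, and given the path of the chain they form a Poisson process. So $L_n\overset d=N(A_n^*)$, where $A_n^*=\int_0^\infty e_{n(S_s)}ds$.

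The function $u(y)=e_{n(y)}-g(t-y)1_{\{y\le t\}}$ has total variation at most $4$. Summing over unit intervals gives
$$E\big[|A_n^*-A(t)|\ \big|\ E_1,\dots,E_n\big]\le\int|u|\,dU\le U(1)(\|u\|_1+4).$$
It remains to show that $\|u\|_1$ is tight.

The $j$th largest point can be represented as $\log(T_{n+1}/T_j)$, where the $T_j$ are unit Poisson arrival times. By the strong law there is a tight $K$ such that $|\max E_i-t|\le K$ and $|\log n(y)-(t-y)|\le K$ for $0\le y<\max E_i$. Since $\tilde g(x)=EW^{e^x}$ is monotone,
$$\|u\|_1\le O(K)+\int_0^\infty|\tilde g-g|.$$
Now $\tilde g(x)=P(\log(E_1/\xi)>x)$ and $|(\log(E_1/\xi))^+-\eta|\le|\log E_1|+1$. So the last integral is finite. ∎

**Lemma 2.** *For $k\ge0$ we have $\int_0^tEA(x)^k\,dx\le k!\,R(t)^k\,t$. Also $\int_0^tEA(x)\,dx\ge t\,r(t)/4$.*

*Proof.* Let $M_k(t)$ be the first integral, so that $M_k=k\,U*\int_0^\cdot g\,dM_{k-1}$. As $g$ is nonincreasing, the bound for $k-1$ gives, for $x\le t$,
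$$\int_0^xg\,dM_{k-1}\le(k-1)!\,R(t)^{k-1}G(x)\le(k-1)!\,R(t)^kF(x).$$
The bound for $k$ follows from $(F*U)(t)=t$. Finally, $M_1(t)\ge U(t/2)G(t/2)\ge t\,r(t)/4$. ∎

**Rescaling.** Given $t_n\to\infty$, put $S^n_s=S_{st_n/F(t_n)}/t_n$. Its Lévy tail
$$f_n(x)=t_nf(xt_n)/F(t_n)$$
is a nonincreasing probability density on $[0,1]$. Along a subsequence, $f_n(x)dx\Rightarrow\mathsf d\,\delta_0+\varphi(x)dx$, with $\varphi$ nonincreasing and right-continuous.

With jumps truncated at $1$, the process $S^n$ has Laplace exponent $\lambda\int_0^1e^{-\lambda x}f_n(x)dx$. It therefore converges to a subordinator $S^\infty$ with drift $\mathsf d$ and Lévy tail $\varphi$ on $(0,1)$. We pass to such subsequences without further comment.

## 3. Laws of large numbers

**Lemma 3.** *Let $x_n\le t_n$, $x_n\to\infty$ and $F(t_n)=O(F(x_n))$. Suppose that $\rho\to0$ uniformly on $[\varepsilon x_n,t_n]$ for every $\varepsilon\in(0,1)$. Start $X$ at $t_n$.*

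(a) *If $h_n\ge0$ is nonincreasing and constant on $[0,x_n]$, then*
$$E\Big|\int_0^\zeta h_n(X_s)ds-\int_\gamma^{t_n}\frac{h_n(u)\,du}{F(u\vee x_n)}\Big|=o\Big(\frac1{F(t_n)}\int_0^{t_n}h_n\Big).$$

(b) *Uniformly in $y\in[x_n,t_n]$, we have $P(\gamma\le y)=F(y)/F(t_n)+o(1)$. On $\{\gamma\le y\}$ the process enters $[0,y]$ at a point $y(1-o_P(1))$.*

*Proof.* Let $y=y_n\in[x_n,t_n]$. By (6), $U(y)f(\varepsilon y)\le2\rho(\varepsilon y)/\varepsilon\to0$. By (7), with probability tending to one no jump larger than $\varepsilon y$ starts or ends in $[0,y]$. In that case, if $X$ visits $[0,y]$, it enters at a point at least $(1-\varepsilon)y$, and $\gamma\le\varepsilon y$.

The subordinator rescaled at scale $y$ converges to the unit drift. Hence both the time spent in $[0,y]$ (or in $[0,y)$) and the integral $\int_0^y1_{\{\gamma<u\}}du/F(u\vee x_n)$ equal
$$\frac y{F(y)}\big(1_{\{\gamma\le y\}}+o_P(1)\big).$$
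The error terms are bounded in $L^2$, so they tend to zero in $L^1$. On $[0,t_n]$ the function $h_n$ is a mixture of indicators of such intervals. This proves (a).

Apply (a) with $y$ in place of $x_n$ and $h_n=f(\cdot\vee y)$:
$$\int_0^\zeta f(X_s\vee y)\,ds=\log\frac{F(t_n)}{F(\gamma\vee y)}+o_P(1).$$
Up to $o_P(1)$, the exponential variable $\int_0^\zeta f(X_s)ds$ is thus at least $\log(F(t_n)/F(y))$ on $\{\gamma\le y\}$, and at most this number on the complement. This proves (b). ∎

**Lemma 4.** *Let $\nu=\infty$.*

(a) *Suppose that Lemma 3 applies to $t_n$ and $x_n=G^{-1}(\varepsilon G(t_n))$ for every $\varepsilon\in(0,1)$. Let $\Gamma_n$ be the image of the probability measure $dG/G(t_n)$ on $[0,t_n]$ under $F/F(t_n)$, and suppose that $\Gamma_n\Rightarrow\Gamma$. Then there are $t_n'\sim t_n$ with*
$$A(t_n')/r(t_n)\Rightarrow\int_{(\Upsilon,1]}u^{-1}\,\Gamma(du).$$

(b) *If $F\in RV_0$ and $\Theta\in RV_\theta$ with $0\le\theta<1$, then*
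$$A(t)/r(t)\Rightarrow(1-\Upsilon^{1/\theta-1})/(1-\theta),\tag{9}$$
*where the limit is $1$ for $\theta=0$. Moreover, as $x\to\infty$,*
$$\sup_tE\int_0^\zeta g(X_s)1_{\{X_s\le x\}}ds=O(r(x)).\tag{10}$$

*Proof.* (a) Fix a small $\varepsilon$ and split $g=h+(g-h)$, where $h=g(\cdot\vee x_n)$. The mean contribution of $g-h$, integrated over starting points in $[0,t_n]$, is at most $U(t_n)G(x_n)\le2\varepsilon t_nr(t_n)$. So it is at most $2\sqrt\varepsilon\,r(t_n)$ from some starting point $t_n'\in[(1-\sqrt\varepsilon)t_n,t_n]$.

We have $F(t_n')\sim F(t_n)$. By concavity, $x_n\le\varepsilon t_n$ and $G(t_n)-G(t_n')\le\sqrt\varepsilon\,G(t_n)$. By Lemma 3, the contribution of $h$ is $\int_{\gamma\vee x_n}^{t_n}dG/F$, up to an $L^1$ error of at most $(\varepsilon+\sqrt\varepsilon+o(1))r(t_n)$.

Let $D_n$ have distribution function $F/F(t_n)$ on $[0,t_n]$. By Lemma 3(b), replacing $\gamma$ by $D_n$ changes the law of this integral by $o(1)$ in Kolmogorov distance. Replacing $D_n\vee x_n$ by $D_n$ then costs $\varepsilon r(t_n)$ in $L^1$. Finally,
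$$\int_{D_n}^{t_n}dG/F\overset d=r(t_n)\int_{(\Upsilon,1]}u^{-1}\Gamma_n(du).$$
Let $\varepsilon\to0$ slowly with $n$.

(b) By (6) and Karamata's theorem, the left side of (10) is at most
$$EU(\eta\wedge x)\le C+2\int_1^x\frac{dG}F=C+2\int_{G(1)}^{G(x)}\frac{dv}{\Theta(v)}=O(r(x)).$$
Since $F\in RV_0$ implies $\rho\to0$, part (a) applies to every sequence $t_n\to\infty$, with $\Gamma$ the law of $\Upsilon^\theta$. By (10), the mean contribution of $g-h$ is $O(\varepsilon^{1-\theta}r(t_n))$ from every starting point. So we may take $t_n'=t_n$. ∎

## 4. Bounded normalization

Assume (1). We have $L_{n+1}\ne L_n$ only if the new ball hits an empty box, and this has probability tending to $0$. Hence $a_{n+1}/a_n\to1$, by convergence of types.

Suppose that $a_n\to a<\infty$ along a subsequence. Then $L_n-b_n$ is tight along it. Since $\sup_kP(N(x)=k)\to0$ as $x\to\infty$, the variables $A_n^*$ are tight as well. Along a further subsequence, $L_n\Rightarrow L=b+aZ$ with $L$ mixed Poisson.

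If $L$ were constant, the integer-valued $L_n$ would equal that constant with high probability, and $Z$ would be degenerate. So $L$ has support $\{0,1,\dots\}$, and $a>0$ and $b$ are determined by $Z$. Thus $(a_n)$ has at most one finite limit point. As $a_{n+1}/a_n\to1$, either $a_n\to\infty$, or $a_n\to a$ and $L_n\Rightarrow L$.

Consider the second case. The expected number of empty boxes created while $j\ge1$ balls remain is
$$w_{nj}=e_j\int\binom nje^{-jy}(1-e^{-y})^{n-j}\,U(dy).$$
The Markov property at these boxes gives, for $i,k\ge1$,
$$P(L_n\ge i)=\sum_jw_{nj}P(L_j=i-1),\qquad E\binom{L_n}k=\sum_jw_{nj}E\binom{L_j}{k-1}.\tag{11}$$

Let $\mu=\infty$. Then $w_{nj}\to0$ for each $j$, by the key renewal theorem. The first identity with $i=1$ shows that $EL_n=\sum_jw_{nj}$ converges to $c=P(L\ge1)/P(L=0)$. For general $i$ it gives $P(L\ge i)=cP(L=i-1)$, so $L$ is geometric. Conversely, if $EL_n\to c$, the second identity gives $E\binom{L_n}k\to c^k$ by induction. These are the binomial moments of the geometric law with mean $c$. This proves Theorem B(a).

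Let $\mu<\infty$. Then $\nu<\infty$, since otherwise $L_n\to\infty$ in probability by (9) and Lemma 1. We have
$$\sum_{n\le M}\frac{w_{nj}}n=\frac{e_j}j\int P\big(\mathrm{Bin}(M,e^{-y})\ge j\big)\,U(dy).$$
By the elementary renewal theorem the integral is asymptotic to $\mu^{-1}\log M$. It is largest for $j=1$, and $\sum_je_j/j=\nu$. Logarithmic averaging of (11) and dominated convergence now give (2).

## 5. Unbounded normalization: macroscopic jumps

By Lemma 1, relation (1) with $a_n\to\infty$ is equivalent to
$$(Y(t)-b(t))/a(t)\Rightarrow Z,\qquad a(t)\to\infty,\tag{12}$$
where $a(t)=a_{\lfloor e^t\rfloor}$ and $b(t)=b_{\lfloor e^t\rfloor}$. We assume (12) in §§5–6. Convergence of types gives the following principle.

**(T)** *If $x_n,\sigma_n\to\infty$, every proper nondegenerate limit of $A(x_n)/\sigma_n$ has the type of $Z$.*

If $R$ were bounded, Lemma 2 would make $Y$ tight along some sequence tending to infinity, contrary to (12). So $R\to\infty$, and in particular $\nu=\infty$. Call a sequence $t_n\to\infty$ **high** if $\liminf r(t_n)/R(t_n)>0$.

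**Proposition 5.** *Suppose that some high sequence has $\liminf\rho(t_n)>0$. Then either $Z$ is of type (E), or $f\in RV_{-\alpha}$ and $g\in RV_{-\beta}$ with $0\le\beta<\alpha<1$. In the second case the type of $Z$ determines $(\alpha,\beta)$.*

We first solve the functional equation that will arise. Put $\omega_\lambda(x)=(e^{\lambda x}-1)/\lambda$, with $\omega_0(x)=x$.

**Lemma 6.** *Let $H_1,H_2$ be continuous and strictly increasing on $(0,1)$, and let $\chi$ be strictly decreasing. Suppose that*
$$H_1(y+w)-H_1(y)=\chi\big(H_2(y+w)-H_2(w)\big)\qquad(y,w>0,\ y+w<1).$$
*Then, up to additive constants, $H_1=\alpha\log\omega_\lambda$ and $H_2=\kappa\log\omega_{-\lambda}$ for some $\alpha,\kappa>0$ and $\lambda\in\mathbb R$.*

*Proof.* The right side decreases in $y$, so $H_1$ is concave. The left side increases in $w$, so $H_2$ is concave. Let $P=1/H_1'$ and $Q=1/H_2'$, using right derivatives. These functions are positive and nondecreasing.

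Suppose that $y$, $w$ and $x=y+w$ avoid the countable set where $H_1$ or $H_2$ is not differentiable. The equation with $x$ fixed shows that $\chi$ is differentiable at $H_2(x)-H_2(w)$. Differentiating in $x$ and in $w$, and eliminating $\chi'$, gives
$$\frac{P(y)}{P(x)}+\frac{Q(x-y)}{Q(x)}=1.$$
Given $y_0$, choose an admissible $x$ such that $Q$ is continuous at $x-y_0$. It follows that $P$ is continuous at $y_0$. By symmetry $Q$ is continuous too, so the identity holds everywhere. Choosing $x$ such that $Q$ is differentiable at $x-y_0$ shows that $P$ is differentiable everywhere, and likewise $Q$.

The identity gives $P(0+)=Q(0+)=0$ and $P'(y)=(P/Q)(y+w)\,Q'(w)$. Hence $P'$ and $Q'$ are positive and continuous. Taking logarithms gives Pexider's equation, so $P'(y)=e^{-\lambda y}/\alpha$ and $Q'(w)=e^{\lambda w}/\kappa$. Integration completes the proof. ∎

*Proof of Proposition 5.*

**Step 1: the lower tail.** Consider any $t_n\to\infty$ with $\rho(t_n)\ge\delta>0$, and any $\sigma_n>0$. Put
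$$g_n(x)=\frac{t_ng(xt_n)}{\sigma_nF(t_n)},\qquad A_n(x)=\frac{A(xt_n)}{\sigma_n}.$$
Then $A_n$ is built from $(S^n,g_n)$ as $A$ is built from $(S,g)$, and $f_n\ge\delta$ on $(0,1]$. Along a subsequence, $g_n$ converges at continuity points to a nonincreasing right-continuous $\psi:(0,1)\to[0,\infty]$.

Let $0<\varepsilon<x\le1$. Consider the event that before time $s$ the process $S^n$ makes a jump larger than $x$, while its jumps of size at most $x$ total at most $\varepsilon$. By Markov's inequality, its probability is at least
$$(1-e^{-sf_n(x)})(1-s/\varepsilon).\tag{13}$$
On this event $A_n(x)\le s\,g_n(x-\varepsilon)$.

In the other direction, $A_n(x)<z$ implies $S^n_{z/g_n(x)}>x$. At continuity points of $\varphi$ we have $P(S^\infty_s\ge x)\sim s\varphi(x)$ as $s\downarrow0$ [S, Cor. 8.9].

Consequently, if $\varphi$ and $\psi$ are continuous at $x$ and $0<\psi(x)<\infty$, every limit $V$ of $A_n(x)$ in $[0,\infty]$ satisfies
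$$P(V\le z)\sim z\,\varphi(x)/\psi(x),\qquad z\downarrow0.\tag{14}$$

**Step 2: $Z$ has all moments.** Take the given high sequence and $\sigma_n=r(t_n)\to\infty$. Then $\int_0^1g_n=1$, so $\psi$ is finite. Lemma 2 gives, for some $c>0$,
$$\int_0^1Ee^{cA_n(x)}dx\le2,\qquad\int_0^1EA_n(x)\,dx\ge\tfrac14.$$

We claim that $\psi\not\equiv0$. Suppose otherwise. Then $G(xt_n)\sim G(t_n)$ for all $x\in(0,1)$. Since $r(xt_n)\le Cr(t_n)$, it follows that $\mathsf d>0$.

By the two bounds above, we can choose $x_n\in[x_*,1]$, with $x_*>0$, such that $Ee^{cA_n(x_n)}$ is bounded and $A_n(x_n)\Rightarrow V\not\equiv0$. Use (13) with $s=x/4$ and $\varepsilon=x/2$. It shows that every limit of $A_n(y_n)$, for $y_n\le1$ bounded away from $0$, has an atom at $0$. Put $\pi=P(V=0)\in(0,1)$. By (T), this atom has mass $\pi$ or $1$ whenever the limit is proper.

Run the rescaled process from $x_n$ until it passes below $2\varepsilon$, where $\varepsilon<x_*/4$. The functional accumulated by then is $o_P(1)$. At that moment:

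* the process is killed with probability at least some $c_0>0$ independent of $\varepsilon$, by (13);
* it lands in $[0,\varepsilon)$ with probability at most $2\rho(\varepsilon t_n)\le2\varepsilon\varphi(\varepsilon-)/\mathsf d+o(1)$, by (7);
* it lands at a point $y$ with $Ee^{cA_n(y)}>K$ with probability $O(1/K)$, by Markov's inequality.

From the remaining landing points the functional is tight, and all its limits give mass at least $\pi$ to $0$. Since $\varphi$ is monotone and integrable, $\varepsilon\varphi(\varepsilon-)\to0$. Letting $\varepsilon\to0$ and $K\to\infty$, we obtain $\pi\ge c_0+(1-c_0)\pi$. This is impossible, and the claim follows.

By Fatou's lemma we can now pick $x$ as in (14) such that $Ee^{cA_n(x)}$ is bounded along a subsequence. By (T), we may normalize $Z$ so that
$$Z\ge0,\qquad P(Z\le z)\sim z\ \ (z\downarrow0),\qquad c_k:=EZ^k<\infty\ \text{ for all }k.$$
Note that $\rho(xt)\ge x\rho(t)$ for $x\le1$. The points $xt_n$ therefore show that, for all small $\delta$, the set
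$$\mathcal T_\delta=\{t:\rho(t)\ge\delta,\ g(t)\ge\delta g(t/2)\}$$
is unbounded. From now on we assume that $Z$ is not exponential.

**Step 3: an equation for the local limits.** Take any $t_n\to\infty$ in $\mathcal T_\delta$ and $\sigma_n=t_ng(t_n)/F(t_n)$. Then $\psi\ge1$, and $\psi\le1/\delta$ on $[1/2,1)$. Put $m=\psi/\varphi$.

Let $x$ be as in (14). If $\sigma_n=o(a(xt_n))$ along a subsequence, then (14) and $Y\ge0$ would give $Z$ an atom at its lower endpoint. So $a(xt_n)=O(\sigma_n)$, and every limit of $A_n(x)$ is an affine image of $Z$. Comparing lower tails gives
$$A_n(x)\Rightarrow m(x)Z.$$

Suppose that $x_0=\sup\{x:\psi(x)=\infty\}>0$. For almost every $x>x_0$, tightness of $A_n(x)$ forces $S^\infty$ to avoid $(x-x_0,x)$. So $S^\infty$ avoids $(0,1)$ and stays at $0$ for an exponential time. This makes $m(x)Z$ exponential, which we excluded. Hence $\psi$ is finite, and $m$ is positive and locally of bounded variation.

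Let $\phi(z)=\int_0^zky^{k-1}e^{-y/M}dy$ and $v(x)=E\phi(m(x)Z)$. Passing to the limit in the rescaled form of (8) gives, in the sense of distributions on $(0,1)$,
$$(\mathsf d\,v+\varphi*v)'=\psi\,E\phi'(mZ).$$
Put $\Pi=-d\varphi$. Writing $\varphi$ as a mixture of indicators shows that
$$(\varphi*v)'(x)=\varphi(x)v(x)+\int_{(0,x)}\big(v(x)-v(x-y)\big)\Pi(dy).$$
The integral converges absolutely in $L^1_{\rm loc}$, because $v$ is bounded and locally of bounded variation, and $\int y\,\Pi(dy)<\infty$. In particular, if $\mathsf d>0$, then $v$, and hence $m$, is locally absolutely continuous.

Let $M\to\infty$. Use dominated convergence where $m(x-y)\le m(x)$, and monotone convergence elsewhere. After division by $c_km(x)^k\varphi(x)$ we get, for almost every $x$ and all $k\ge1$,
$$\frac{kc_{k-1}}{c_k}=1+k\,\frac{\mathsf d\,m'(x)}{\psi(x)}+\int(1-u^k)\,\Lambda_x(du).\tag{15}$$
Here $\Lambda_x$ is the image of $\Pi|_{(0,x)}/\varphi(x)$ under $y\mapsto m(x-y)/m(x)$, with any mass at $1$ removed.

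The left side of (15) is positive, so $\Lambda_x$ has no mass on $(1,\infty)$. The integral is then $o(k)$. Hence
$$\mathsf d\,m'/\psi=q:=\lim_k c_{k-1}/c_k\quad\text{a.e.}$$
Differences in $k$ give all moments of $(1-u)\Lambda_x(du)$. So $\Lambda_x=\Lambda$ depends only on $Z$.

**Step 4: solving the equation.** We use one observation twice: *if $m$ is nondecreasing and $m(0+)>0$, then $\Lambda=0$.* Indeed, $\Lambda$ is then carried by $[m(0+)/m(x),1)$ for arbitrarily small $x$.

Suppose that $q>0$. Then $\mathsf d>0$ and $(\log m)'=q\varphi/\mathsf d$ is positive and integrable. So $m$ is strictly increasing and $m(0+)>0$. Hence $\Lambda=0$, which forces $\Pi=0$. Then $\psi=m\varphi$ is strictly increasing, which is impossible.

So $q=0$. Then $\Lambda\ne0$, since otherwise $c_k=k!$. Also $\mathsf d=0$, since otherwise $m$ is constant and $\Lambda=0$. As $\Pi(0,x)\ge\delta\Lambda[0,1)$ for almost every $x$, we have $\varphi(0+)=\infty$.

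We next establish the regularity needed for Lemma 6.

* *$m$ is nondecreasing, and $m(0+)=0$.* By Fubini's theorem there are $y_j\downarrow0$ with $m(x-y_j)\le m(x)$ for almost every $x>y_j$. This gives monotonicity, and the observation gives $m(0+)=0$.
* *$m$ is strictly increasing.* On a maximal interval of constancy $(w_1,w_2)$ we would have $w_1>0$ and $\varphi(x)\Lambda[0,1)=\varphi(x-w_1)-\varphi(x)$ almost everywhere. The right side is finite but unbounded as $x\downarrow w_1$, a contradiction.
* *$\varphi$ and $m$ are continuous.* An atom of $\Pi$ at $y_0$ would give $\Lambda$ atoms of mass bounded below at the points $m(x-y_0)/m(x)$. These are positive and tend to $0$ as $x\downarrow y_0$, contradicting $\Lambda[0,\frac12]<\infty$. So $\varphi$ is continuous. The increasing function $m=\psi/\varphi$ can then only jump downwards, so it is continuous.

Thus $\Lambda$ has no atoms, $\varphi=\psi/m$ is strictly decreasing, and
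$$\frac{\varphi(x-w)}{\varphi(x)}=1+\Lambda\Big[0,\frac{m(w)}{m(x)}\Big)\qquad(0<w<x<1).$$
Lemma 6, with $H_1=-\log\varphi$ and $H_2=\log m$, gives
$$\varphi=C_1\,\omega_\lambda^{-\alpha},\qquad\psi=C_2\,\omega_\lambda^{-\alpha}\,\omega_{-\lambda}^{\kappa},\qquad1+\Lambda[0,u)=(1-u^{1/\kappa})^{-\alpha}.\tag{16}$$
So $Z$ determines $\alpha$ and $\beta:=\alpha-\kappa$. Integrability of $\varphi$ gives $\alpha<1$, and monotonicity of $\psi$ gives $\beta\ge0$.

**Step 5: regular variation.** Decrease $\delta$ so that $\delta<\min(1-\alpha,\frac12)$. In (16), as $x\downarrow0$,
$$x\varphi(x)\Big/\int_0^x\varphi\to1-\alpha,\qquad\psi(x)/\psi(x/2)\to2^{-\beta}.$$
Since $\mathsf d=0$, every sequence $t_n\to\infty$ in $\mathcal T_\delta$ has a subsequence with $xt_n\in\mathcal T_\delta$ for some fixed $x<\frac12$. Hence there is $\varepsilon>0$ such that $\mathcal T_\delta$ meets $[\varepsilon t,t/2]$ for every large $t\in\mathcal T_\delta$. Iterating downwards from arbitrarily large points, we see that $\mathcal T_\delta$ meets $[s,s/\varepsilon]$ for all large $s$. In particular, $\rho(s)\ge\varepsilon\delta$ eventually.

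Now let $s_n\to\infty$ be arbitrary. For each $K$, apply Steps 3–4 to points of $\mathcal T_\delta\cap[Ks_n,Ks_n/\varepsilon]$. Along a diagonal subsequence, $f(xs_n)/f(s_n)$ and $g(xs_n)/g(s_n)$ converge on all of $(0,\infty)$ to functions of the form (16).

If $\lambda<0$, the second limit is unbounded at infinity, although $g$ is nonincreasing. If $\lambda>0$, the bound $\rho(xs_n)\le xf(xs_n)/f(s_n)$, valid for $x\ge1$, contradicts $\rho\ge\varepsilon\delta$. So $\lambda=0$, and the limits are $x^{-\alpha}$ and $x^{-\beta}$. ∎

## 6. Unbounded normalization: no macroscopic jumps

**Proposition 7.** *Suppose that $\rho(t_n)\to0$ along every high sequence. Then one of the following holds:*

1. *$Z$ is of type (E);*
2. *$Z$ has the type of $1-\Upsilon^p$ for some $p>0$, $F\in RV_0$, and $\Theta\in RV_{1/(1+p)}$;*
3. *$\Theta\in RV_0$.*

*Proof.* If $\mu<\infty$, the third alternative holds. So let $\mu=\infty$ and $J=G\circ F^{-1}=\Theta^{-1}$.

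Every high sequence satisfies the first hypothesis of Lemma 4(a). Indeed, let $x_n=G^{-1}(\varepsilon G(t_n))$. By concavity, $G\ge\varepsilon\varepsilon'G(t_n)$ on $[\varepsilon'x_n,t_n]$, so all sequences in these intervals are high. Also $F(x_n)\ge G(x_n)/R(t_n)\ge c\,\varepsilon F(t_n)$.

Let $t_n$ be high and $\ell_n=F(t_n)$. Let $\Gamma(u)$, $0<u<1$, be a subsequential limit of $J(u\ell_n)/J(\ell_n)$. Since the sequence is high, $\Gamma(u)\le Cu$.

Suppose that $\Gamma\not\equiv0$, and let $v<1$ be a continuity point with $\Gamma(v)>0$. The sequence $F^{-1}(v\ell_n)$ is high. By Lemma 4(a) and (T), the nondegenerate variable
$$\int_{(v\Upsilon,v]}u^{-1}\Gamma(du)$$
has the type of $Z$. Comparing quantile functions shows that the dilated measures $\Gamma(v\,du)$ on $(0,1)$ are all proportional. Their supports then have the same left endpoint, which forces $\Gamma>0$ on $(0,1)$.

In logarithmic coordinates, a dense set of translates of a measure are thus proportional to one another. Integrating against smooth test functions and differentiating in the translation parameter shows that the measure has an exponential density. Hence $\Gamma(u)=cu^{1+p}$ with $0<c\le1$. The bound $\Gamma(u)\le Cu$ gives $p\ge0$. If $p=0$, then $Z$ is exponential. If $p>0$, then $Z$ has the type of $1-\Upsilon^p$, and this determines $p$.

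Assume that $Z$ is not exponential. Then every limit $\Gamma$ along a high sequence has $\Gamma(\frac12)<\frac12$. Call $\ell$ a *record* if $J(\ell)/\ell$ equals its running maximum. Records are unbounded, because $R\to\infty$. If $\ell$ is a record, then $r\ge R/2$ on $F^{-1}[\ell,2\ell]$. So for large records $J(2\ell)>2J(\ell)$, and there is another record in $(\ell,2\ell]$. The records form a closed set, so eventually each gap between them has ratio at most $2$. Thus every sequence tending to infinity is high. Hence $\rho\to0$ and $F\in RV_0$.

If every limit $\Gamma$ vanishes, $J$ is rapidly varying and $\Theta\in RV_0$.

Otherwise put $q(\ell)=J(\ell/2)/J(\ell)$ and $\delta=2^{-2-p}$. Along a sequence with nonzero limit $\Gamma$ we have $q(\ell_n/2)\to2\delta$. Therefore $q(\ell)\ge\delta$ for arbitrarily large $\ell$, and for large $\ell$ the inequality $q(\ell)\ge\delta$ implies $q(\ell/2)\ge\delta$. Downward induction and monotonicity of $J$ give $q\ge\delta^2$ eventually. So no limit $\Gamma$ vanishes. Applying this at $2\ell_n$ gives $J(u\ell_n)/J(\ell_n)\to u^{1+p}$ for every $\ell_n\to\infty$. This is the second alternative. ∎

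## 7. The self-decomposable regime

In this section $\nu=\infty$ and $\Theta\in RV_0$. Since $G$ is concave, $F=\Theta\circ G\in RV_0$. By (9), $Y(t)/r(t)\to1$ in probability.

**Lemma 8.** *Relation (12) implies $a=o(r)$ and (5).*

*Proof.* The first claim follows from $Y/r\to1$. It gives $\Theta(aF)\le F$ eventually. Suppose that (5) fails. Then $\mu=\infty$, and along a sequence $\Theta(a(t)F(t))\le v^2F(t)$ for some $v\in(0,1)$. Define $y$ by $F(y)=vF(t)$. Slow variation of $\Theta$ gives $r(y)/a(t)\to\infty$.

Let $\tau$ be the first time at which $X\le y$, and let $Y_s=N\big(\int_0^sg(X_u)du\big)$. By Lemma 3, the event $\{\gamma\le y\}$ has probability tending to $v$, and on it
$$\int_0^\tau f(X_s)ds=\log(1/v)+o_P(1),\qquad Y(t)-Y_\tau=r(y)(1+o_P(1)).$$
Compensating the killing jump gives
$$P(Y(t)\le z)=E\int_0^\zeta f(X_s)1_{\{Y_s\le z\}}ds\ge E\Big[\int_0^\tau f(X_s)ds;\ Y_\tau\le z\Big].$$
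For $z=b(t)-r(y)/2$, the right side has lower limit at least $v\log(1/v)>0$. This contradicts (12). ∎

**Proposition 9.** *Let $a(t)\to\infty$ satisfy (5). Then $Y(t)/a(t)$ converges to $Z$ after centring iff $I(t)/a(t)$ does.*

*Proof.* Write $a=a(t)$ and $\mu_t=F(t)$.

**Step 1: truncation.** By (5) and slow variation of $\Theta$, there is $x=x(t)\le t$ with
$$x\to\infty,\qquad F(x)\sim\mu_t,\qquad r(x)=o(a).\tag{17}$$
Replace $g$ by $h=g(\cdot\vee x)$ and $\xi$ by $\xi'=\xi\wedge2t$, keeping $\mu_t$ unchanged. Call the resulting variables $Y'$ and $I'$. The Gaussian part of $I'$ has variance $\mu_t^{-1}\int_0^th$.

By (10), $Y-Y'=o_P(a)$. Also $I-I'=o_P(a)$. Indeed, the truncation matters with probability at most $\rho(t)\to0$. The change from $g$ to $h$ removes a jump part of mean $O(r(x))$ and changes the Gaussian variance by $O(r(x))$.

**Step 2: the moment generating function.** Let $\Phi(w)=E(1-e^{-w\xi'})$. Since
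$$e^{-wx}F(x)(1-\rho(x))\le\Phi'(w)\le F(2t),$$
we have $\Phi'(w)\sim\mu_t$ whenever $wx\to0$. For $0<\lambda\le K$, define
$$w(u)=\Phi^{-1}\big((e^{\lambda/a}-1)h(u)\big)\ \ (0\le u\le t),\qquad w(u)=0\ \ (u<0).$$
Because $xh(0)\le G(x)=o(a\mu_t)$, this is well defined for large $t$. Moreover $xw(0)\to0$, and $w(u)\sim\lambda h(u)/(a\mu_t)$ uniformly in $\lambda$ and in $u\in[0,t]$. We claim that
$$\log Ee^{\lambda Y'/a}=\Omega(\lambda)+o(1),\qquad\text{where }\ \Omega(\lambda)=\int_0^tw(u)\,du.\tag{18}$$

Let $\tilde P$ be the law under which jumps of size $y$ from position $u$ occur at rate $\exp(-\int_{u-y}^uw)\,P(\xi'\in dy)$. The product of these exponential factors over all jumps up to killing is exactly $e^{-\Omega(\lambda)}$. Put $k(u)=E\big[1-\exp(-\int_{u-\xi'}^uw)\big]$. The change of measure gives
$$Ee^{\lambda Y'/a}=E\exp\int_0^\zeta\Phi(w(X_s))ds=e^{\Omega(\lambda)}\,\tilde E\exp\int_0^\zeta(\Phi\circ w-k)(X_s)\,ds.$$

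Under $\tilde P$, the mean time spent in an interval of length $y$ is at most $Cy/F(y\wedge x)$. To see this, truncate at $y$ the jumps made from the interval. Their sum is at most $2y$, and it accumulates at mean rate at least
$$e^{-xw(0)}E[\xi\wedge y;\,\xi\le x]\ge e^{-xw(0)}(1-\rho(x))F(y\wedge x).$$

The contribution of jump size $y$ to $|\Phi(w(u))-k(u)|$ is at most the oscillation of $e^{-yw(\cdot)}$ on $[u-y,u]$. The total variation of $e^{-yw(\cdot)}$ is at most $2\min(1,yw(0))$. So, from any starting point in $[0,t]$,
$$\tilde E\int_0^\zeta|\Phi\circ w-k|(X_s)\,ds\le C\,E\Big[\frac{\xi'\min(1,\xi'w(0))}{F(\xi'\wedge x)}\Big]\le C\Big(xw(0)+\frac{F(2t)-F(x)+xf(x)}{F(x)}\Big).$$
In the last step we split at $\xi'=x$ and used that $y/F(y)$ is nondecreasing. The right side tends to $0$.

Khas'minskii's lemma states that a nonnegative integral functional with mean at most $\varepsilon<1$ from every starting point has exponential moment at most $1/(1-\varepsilon)$. Together with Jensen's inequality, it proves (18).

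**Step 3: comparison with $I'$.** Let $\Psi(\lambda)=\log Ee^{\lambda I'/a}$. Differentiation gives
$$\Omega''(\lambda)=\int_0^t\Big(\frac{e^{\lambda/a}h}{a^2\Phi'(w)}+\frac{e^{2\lambda/a}h^2\,E[\xi'^2e^{-w\xi'}]}{a^2\Phi'(w)^3}\Big)du,$$
$$\Psi''(\lambda)=\int_0^t\Big(\frac h{a^2\mu_t}+\frac{h^2\,E[\xi'^2e^{-\lambda h\xi'/(a\mu_t)}]}{a^2\mu_t^3}\Big)du.$$
Hence, uniformly on $(0,K]$ and with some $\varepsilon=\varepsilon(t)\to0$,
$$(1-\varepsilon)\Psi''((1+\varepsilon)\lambda)\le\Omega''(\lambda)\le(1+\varepsilon)\Psi''((1-\varepsilon)\lambda).\tag{19}$$
Let $\sigma^2$ and $\Pi'$ be the Gaussian variance and the Lévy measure of $-I'/a$. Put
$$\Sigma(a)=\Psi(2)-2\Psi(1)=\sigma^2+\int(1-e^{-z})^2\,\Pi'(dz).$$

Suppose first that $\Sigma(a)$ is bounded. Then so is $\int_0^K\lambda\Psi''(\lambda)d\lambda$. As $\Psi''$ is decreasing, it also lies between the bounds in (19). Integrating the difference of these bounds gives
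$$\int_0^K\lambda\,|\Omega''-\Psi''|\,d\lambda\to0.$$
For $\Delta=\Omega-\Psi$ we have $\Delta(0)=0$, so $\lambda^2(\Delta/\lambda)'=\int_0^\lambda u\Delta''(u)du$. Thus $\Delta(\lambda)-\lambda\Delta(1)\to0$ for every $\lambda>0$.

By (18), the variables
$$V=e^{Y'/a-\Omega(1)}\qquad\text{and}\qquad V'=e^{I'/a-\Psi(1)}$$
have bounded and asymptotically equal moments of every positive real order. By uniqueness of Mellin transforms, they have the same limits in law along every subsequence. These limits have mean $1$. So if either $Y'/a$ or $I'/a$ converges to $Z$ after centring, both $V$ and $V'$ converge to $e^Z/Ee^Z$. This gives the equivalence.

It remains to show that either convergence forces $\Sigma(a)$ to be bounded. Suppose that $\Sigma(a)\to\infty$ along a sequence. Keeping $x$ and $h$ fixed, choose $a'>a$ with $\Sigma(a')=1$. Since $\Sigma(Ma)\ge\Sigma(a)/M^2$ for $M\ge1$, we have $a'/a\to\infty$. The argument above applies at scale $a'$, where every limit of $V$ and $V'$ has mean $1$ and second moment $e$. But convergence after centring at scale $a$ would make this limit constant, a contradiction. ∎

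**Lemma 10.** *Under (12), $Z$ is in class (L).*

*Proof.* By Lemma 8 and Proposition 9, $Z$ is infinitely divisible without positive jumps. The Lévy measure $\Pi$ of $-Z$ is the vague limit on $(0,\infty)$ of the measures $\Pi_t$ defined by
$$\int\phi\,d\Pi_t=\frac1{F(t)}\int_0^tE\,\phi\Big(\frac{\xi g(u)}{a(t)F(t)}\Big)du.$$
Fix $c\in(0,1)$. Since $a_n\to\infty$ and $a_{n+1}/a_n\to1$, there are $s=s(t)<t$ with $a(s)/a(t)\to c$.

With $x$ as in (17), we have $r(x)=o(a(s))=o(r(s))$. The function $r=G/\Theta(G)$ is asymptotic to an increasing one. So eventually $s\ge x$, and $F(s)\sim F(t)$. Restricting the integral to $[0,s]$ now gives
$$\int\phi(z)\,\Pi(dz)\ge\int\phi(cz)\,\Pi(dz)\qquad\text{for all }0\le\phi\in C_c(0,\infty).$$
Hence $Ee^{i\lambda Z}/Ee^{ic\lambda Z}$ has Lévy–Khintchine form, and $Z$ is self-decomposable. ∎

## 8. Completion of the proofs

**Classification and Theorem B.** Section 4, Propositions 5 and 7, Lemma 10 and the theorem of [I1] quoted in §1 give the list in Theorem A.

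The four classes are disjoint. Nondegenerate laws in (L) are unbounded below, while the others are bounded below. The $L^k$ norms grow like $k$ in (E) and like $k^{1-\alpha}$ in (M), by (3), and they are bounded in (B). None of these laws has the type of a law on the nonnegative integers.

Necessity in Theorem B(b)–(d) therefore follows from Propositions 5, 7 and 9 and Lemma 8. Sufficiency in (b) is [I1]. Sufficiency in (c) and (d) follows from Lemma 1 together with (9) and Proposition 9, respectively.

**Classes (E), (M) and (B) occur.** The tails $f$ and $g$ describe $W$ near $0$ and near $1$, so they can be prescribed independently for large arguments. Classes (E) and (M) occur by [I1]. For (B), take $f(x)=1/x$ and $g(x)=(\log x)^p/x$ for large $x$. Theorem B(c) gives
$$L_n/(\log\log n)^p\Rightarrow(1-\Upsilon^p)/p.$$
For $p=1$ the limit is uniform.

**Every law in (L) occurs.** Let $Z$ be in (L). By the Wolfe–Jurek–Vervaat representation [S, Thm. 17.5], after a shift,
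$$\log Ee^{i\lambda Z}=\int_0^\infty\psi(\lambda e^{-v})\,dv,\qquad\psi(\lambda)=-\frac{\sigma^2\lambda^2}2+\int_0^\infty\big(e^{-i\lambda z}-1+i\lambda z1_{\{z\le1\}}\big)Q(dz),$$
where $\int(z^2\wedge1+\log^+z)\,Q(dz)<\infty$. We build this integral from small contributions at widely separated scales.

Put
$$Q_j=Q|_{[1/n_j,\,n_j]}+\sigma^2n_j^2\,\delta_{1/n_j},$$
where $n_j\to\infty$ so slowly that $n_j\le j$ and $Q_j(\mathbb R)\le j$ for large $j$. Define $\psi_j$ like $\psi$, with $Q_j$ in place of $Q$ and no Gaussian term. Then $\psi_j\to\psi$ locally uniformly, and
$$|\psi_j(\lambda)|\le C\lambda^2+\int_{z>1}\min(2,|\lambda|z)\,Q(dz).\tag{20}$$

For $j\ge j_0$ set
$$y_j=e^{j^2},\qquad c_j=e^{\sqrt j},\qquad\varepsilon_j=\sqrt j-\sqrt{j-1}.$$
Partition $[2,\infty)$ into consecutive intervals $T_j$ of length $j^4y_j$. Prescribe
$$g=\frac{c_j}{y_j}\ \text{ on }T_j,\qquad P(\xi\in dy)=\sum_{j\ge j_0}\frac{\varepsilon_j}{j^4y_j}\,Q_j\Big(\frac{dy}{y_j}\Big)\ \text{ on }(2,\infty).$$
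The $j$th block of this sum lies in $[y_j/j,\,jy_j]$ and contributes at most $j^{-2}$ to $\mu$. For large $j_0$ the prescribed masses are small. We give $W$ a density on $[e^{-2},1-e^{-2}]$ carrying the remaining mass, chosen so that $\mu=1$. Then $\xi$ is nonlattice and $\nu=\infty$.

For $t\in T_J$ put $a(t)=c_J$. Then $G(t)\le2+J^5c_J=o(a(t)^2)$, so the Gaussian part of $I(t)$ is negligible. It remains to study $-\int_0^tg(u)\,dS_u$. The jumps of $S$ during $T_j$ are of three kinds.

* Jumps from blocks $i>j$ have expected number at most $j^4y_j\sum_{i>j}y_i^{-1}$. This is summable in $j$, so their total contribution is $O_P(1)$.
* Jumps smaller than those of block $j$ contribute variance at most $j^5c_j^2y_{j-1}/y_j$. This is also summable, so their total centred contribution is $O_P(1)$.
* Jumps from block $j$, after centring and division by $c_J$, contribute the characteristic exponent $\varepsilon_j\psi_j(\lambda c_j/c_J)$. For $j=J$ only a fraction of this term appears, and it tends to $0$.

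By (20) and dominated convergence,
$$\sum_{j<J}\varepsilon_j\,\psi_j\big(\lambda e^{\sqrt j-\sqrt J}\big)\to\int_0^\infty\psi(\lambda e^{-v})\,dv.$$
Theorem B(d) now gives (1) with limit $Z$. This completes the proof of Theorem A. ∎

**Proof of Corollary C.** Here $g\in RV_{-\beta}$ with $\beta=2/\alpha-1$, and $a(t):=c(t)g(t)\to\infty$. By Karamata's theorem, $r(t)/a(t)^2\to1/((1-\beta)\mu D)$.

Let $\chi(z)=E(e^{-iz\xi}-1+iz\xi)$. Then $t\chi(\lambda/c(t))\to\log Ee^{i\lambda\mathcal S}$ locally uniformly, and $|\chi|$ is regularly varying of index $\alpha$ at $0$. Since $1-\alpha\beta=\alpha-1>0$, Potter's bounds and dominated convergence give
$$\frac1\mu\int_0^t\chi\Big(\frac{\lambda g(u)}{\mu a(t)}\Big)du\to\frac{\log Ee^{i\lambda\mathcal S}}{\mu^{1+\alpha}(\alpha-1)}.$$
This identifies the limit of the centred $I(t)/a(t)$. Apply Theorem B(d). ∎
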